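\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cI{{\mathcal I}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Corank of finite morphisms]{On the Corank of Finite
Morphisms to Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective variety of dimension $n$, let
$f:X\rightarrow \P^{n+e}$ be a finite morphism, and let $k$ be the
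largest dimension of a kernel of $df$. We study how $k$ controls the
topology and the structure of $X$.

We first prove that if $f^*$ is bijective on rational cohomology in
degrees $\leq 2k$, then it is bijective in degrees
$\leq n-(k+1)(k+e)$ (Theorem \ref{thm:Barth}). The case $k=0$ is
Barth's theorem. For a branched covering of degree $d$, with
$\ell=\lfloor\log_2 d\rfloor$, this extends Lazarsfeld's range
$n+1-d$ to $n-\ell(\ell+1)$ as soon as $n\geq d+2\ell-1$ (Corollary
\ref{cor:degree}). Secondly, we classify the coverings with $k=1$ in
every degree when $n\geq 4$. They are divisors in a $\P^1$-bundle
over $\P^n$ or in the product of $\P^n$ with a curve (Theorem
\ref{thm:one}). Finally, examples show that the bound $n\geq 4$ is
sharp and that the bound $n\geq d+2\ell-1$ is asymptotically sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent Subvarieties of small codimension in projective space, and
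branched coverings of projective space of small degree, share much of
the topology of projective space. This principle has been developed in
many directions (\cite{Barth}, \cite{FH}, \cite{FL}, \cite{GL},
\cite{Hart}, \cite{Laz}, etc). Its two forms are governed by different
invariants, the codimension and the degree. We treat them together by
means of a local invariant. Let $X$ be a smooth connected complex
projective variety of dimension $n$.

\begin{definition}
The corank of a finite morphism $f:X\rightarrow\P^{n+e}$ is
\begin{equation*}
k=\max_{x\in X}\ \dim\ker (df_x).
\end{equation*}
We call $f$ a covering if $e=0$ and $d=\deg f\geq 2$.
\end{definition}

\noindent Thus $k=0$ if and only if $f$ is unramified, and $k\leq 1$
if and only if all fibres of $f$ are curvilinear.\\

\noindent {\bf Remark 1.1.} A covering satisfies $2^k\leq d$ (Lemma
\ref{lem:basic}). On the other hand, the degree is not bounded in
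terms of the corank. For instance, the projection of a smooth
hypersurface of degree $d\geq2$ from an outer point has corank one.
\qed\\

\noindent We recall the classical results on
$f^*:H^i(\P^{n+e},\Q)\rightarrow H^i(X,\Q)$.
\begin{enumerate}
\item[$(1)$] If $f$ is an embedding, then $f^*$ is bijective for
$i\leq n-e$ (W. Barth \cite{Barth}).
\item[$(2)$] If $k=0$ and $n>e$, then $f$ is an embedding (W. Fulton
and J. Hansen \cite{FH}), so $(1)$ applies.
\item[$(3)$] If $f$ is a covering of degree $d$, then $f^*$ is
bijective for $i\leq n+1-d$ (R. Lazarsfeld \cite{Laz}).
\end{enumerate}
Lazarsfeld deduced from $(3)$ that a triple covering of $\P^n$,
$n\geq4$, is a divisor in the total space of a line bundle.

These results leave two questions. The first is whether the loss of
$d-1$ degrees in $(3)$ is real. The analogy with Hartshorne's
conjecture on complete intersections \cite{Hart} suggests that it is
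not when $d<n$, although $(3)$ gives only a few cohomology groups if
$d$ is close to $n$. The second is whether the structure theorem for
triple coverings extends to higher degree, under the condition $k=1$
which is automatic for $d\leq3$. Our first result is the following.

\begin{theorem}\label{thm:Barth}
Let $f:X\rightarrow\P^{n+e}$ be a finite morphism of corank $k$. If
$f^*:H^i(\P^{n+e},\Q)\rightarrow H^i(X,\Q)$ is bijective for
$i\leq 2k$, then it is bijective for
\begin{equation*}
i\leq n-(k+1)(k+e).
\end{equation*}
\end{theorem}

\noindent For $k=0$ the hypothesis is automatic and we recover Barth's
theorem. For coverings, the linear loss in $(3)$ becomes
polylogarithmic.

\begin{corollary}\label{cor:degree}
Let $f:X\rightarrow\P^n$ be a covering of degree $d$ and corank $k$.
Let $\ell\geq k$ be an integer, for example
$\ell=\lfloor\log_2 d\rfloor$.
\begin{enumerate}
\item[$(1)$] If $i$ is the least integer with $b_i(X)\neq b_i(\P^n)$,
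then either $i\leq 2\ell$ or $i>n-\ell(\ell+1)$.
\item[$(2)$] If $n\geq d+2\ell-1$, then
$f^*:H^i(\P^n,\Q)\rightarrow H^i(X,\Q)$ is bijective for all
$i\leq n-\ell(\ell+1)$.
\end{enumerate}
\end{corollary}

\noindent The corollary applies to every $X$ with an ample and
globally generated line bundle of degree $d$. Part $(1)$ has content
for degrees up to roughly $2^{\sqrt n}$. To illustrate $(2)$, take
$n=1000$ and $d=980$. Then Lazarsfeld's range is $i\leq 21$, and ours
is $i\leq 910$.

The proof of Theorem \ref{thm:Barth} takes place over the locus $W$
where $\ker (df)$ has dimension $k$. There the kernels form a vector
bundle. Its Thom class gives a class of degree only $2k$ on
$W\times_{\P^{n+e}}X$ which is supported on the diagonal. A Lefschetz
theorem extends this class to $W\times X$, and its K\"unneth
decomposition ties the cohomology of $X$ to the part of degree
$\leq2k$.

For a covering of corank one, the same construction can be made with a
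line bundle in place of a cohomology class. This answers the second
question completely.

\begin{theorem}\label{thm:one}
Let $f:X\rightarrow\P^n$ be a covering of corank one and of any
degree, with $n\geq4$. Put $q=h^1(X,\cO_X)$.
\begin{enumerate}
\item[$(1)$] If $q=0$, then $f$ factors through a closed embedding
$X\hookrightarrow\P(\cE)$ for a vector bundle $\cE$ of rank two on
$\P^n$.
\item[$(2)$] If $q>0$, then $f$ factors through a closed embedding
$X\hookrightarrow C\times\P^n$ for a smooth projective curve $C$ of
genus $q$.
\end{enumerate}
\end{theorem}

\noindent Conversely, a covering which factors in either way clearly
has corank one. So every other covering of $\P^n$, $n\geq4$, has a
point where the rank of $df$ drops by at least two.

\begin{corollary}\label{cor:linebundle}
Let $f:X\rightarrow\P^n$ be a covering of corank one and degree $d$,
with $n\geq4$. Assume that $X$ has Picard number one, which is the
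case if $d\leq n-1$. Then for some $w\geq1$, $X$ is isomorphic over
$\P^n$ to a divisor
\begin{equation*}
u^d+a_1u^{d-1}+\cdots+a_d=0,\qquad a_i\in H^0(\P^n,\cO(iw)),
\end{equation*}
in the total space of $\cO_{\P^n}(w)$.
\end{corollary}

The closest earlier work is that of Lazarsfeld. We state it precisely,
since part $(i)$ is used in both corollaries. Part $(ii)$ is the case
$d=3$ of Corollary \ref{cor:linebundle}.

\begin{theorem}[R. Lazarsfeld, \cite{Laz}]\label{thm:Laz}
Let $f:X\rightarrow\P^n$ be a covering of degree $d$.
\begin{enumerate}
\item[$(i)$] $f^*:H^i(\P^n,\C)\rightarrow H^i(X,\C)$ is bijective for
$i\leq n+1-d$.
\item[$(ii)$] If $d=3$ and $n\geq4$, then $f$ factors through an
embedding of $X$ in the total space of a line bundle on $\P^n$.
\end{enumerate}
\end{theorem}

\noindent Part $(i)$ was later extended to homotopy groups \cite{FL}
and to other base varieties (\cite{Debarre}, \cite{Manivel},
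\cite{PS}), with a loss linear in $d$. Structure theorems for
coverings of low degree are in \cite{CE}, \cite{Fujita} and
\cite{Miranda}. For embedded varieties of degree less than their
dimension, see the recent preprint \cite{Small}. Two ingredients of
our proofs are classical. One is Deligne's reduction of the diagonal
of $\P^r\times\P^r$ to a linear space, as presented in \cite{FL}. The
other is the use of the hard Lefschetz theorem in Hartshorne's proof
of Barth's theorem \cite{Hart} and in \cite{Laz}.\\

\noindent {\bf Remark 1.2.} For $k\geq2$ our conclusions are only
cohomological. We do not prove that the coverings in Corollary
\ref{cor:degree}.$(2)$ are weighted complete intersections. We also
leave open whether the loss $k(k+1)$ can be removed, and whether the
conclusion of Corollary \ref{cor:degree}.$(2)$ holds for
$d+1\leq n<d+2k-1$. \qed\\

In $\S2$ we collect some standard facts and prove the Lefschetz
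theorems for fibre products that we need. Theorem \ref{thm:Barth} and
Corollary \ref{cor:degree} are proved in $\S3$. Coverings of corank
one are treated in $\S4$. The examples concerning sharpness are in
$\S5$.

\section{Notation and Preliminaries}
\subsection{Notations} We keep the following conventions.
\begin{enumerate}
\item[$1.$] We work over $\C$. Singular cohomology has rational
coefficients unless others are indicated. $\P(\cE)$ denotes the bundle
of rank one quotients of $\cE$.
\item[$2.$] $X$ is a smooth connected projective variety of dimension
$n\geq1$, and $f:X\rightarrow\P^r$, $r=n+e$, is a finite morphism of
corank $k$. We put $H=f^*\cO(1)$ and $h=c_1(H)$.
\item[$3.$] For an irreducible closed subvariety $W\subset X$ we put
\begin{equation*}
Y_W=W\times_{\P^r}X\subset W\times X .
\end{equation*}
The projections are $p_1$ and $p_2$, and $h_i=p_i^*h$. We write
$Y=Y_X$, and $\Delta\subset Y$ is the diagonal.
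\item[$4.$] For a covering, $D\in|K_X+(n+1)H|$ is the ramification
divisor, with the scheme structure given by the Jacobian determinant.
Note that a covering is flat.
\end{enumerate}

\subsection{Corank and ramification}

\begin{lemma}\label{lem:basic}
$(1)$ The set $\Sigma=\{x\in X\mid\dim\ker (df_x)=k\}$ is closed and
nonempty, and its components have codimension at most $k(k+e)$.\\
$(2)$ If $f$ is a covering of degree $d$, then $2^k\leq d$.\\
$(3)$ If $f$ is a covering, then $D$ is ample. In particular
$D\neq\emptyset$.\\
$(4)$ If $f$ is a covering and $n\geq4$, then
$\Pic X\rightarrow\Pic D$ is bijective.
\end{lemma}

\begin{proof}
$(1)$ Since $k$ is maximal, $\Sigma$ is the locus where
$df:T_X\rightarrow f^*T_{\P^r}$ has rank at most $n-k$. So the usual
bound for determinantal loci applies.\\
$(2)$ The local ring of the fibre at a point of $\Sigma$ is an
Artinian complete intersection of embedding dimension $k$. Hence it is
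$\C[[t_1,\ldots,t_k]]/(g_1,\ldots,g_k)$ with all $g_i$ of order at
least two. Its length is at least $2^k$, and at most $d$.\\
$(3)$ This is Ein's theorem \cite{Ein}.\\
$(4)$ This is the Grothendieck--Lefschetz theorem, and $D$ need not be
reduced. Indeed, for $i\leq2$ the maps $H^i(X,\Z)\rightarrow
H^i(D,\Z)$ are bijective because $X\setminus D$ is smooth and affine,
and the maps $H^i(X,\cO_X)\rightarrow H^i(D,\cO_D)$ are bijective by
Kodaira vanishing. Now compare the exponential sequences.
\end{proof}

\subsection{Perverse sheaves}
We use constructible complexes with coefficients in a field, and the
middle perversity.

\begin{lemma}\label{lem:perverse}
$(1)$ If $W$ is a variety of dimension $m$ with Verdier dualizing
complex $\mathbb D_W$, then $\mathbb D_W[-m]\in{}^pD^{\geq0}$.\\
$(2)$ The class ${}^pD^{\geq0}$ is preserved by $g^*[a]$ for $g$
smooth of relative dimension $a$, and by $Rg_*$ for $g$
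quasi-finite.\\
$(3)$ If a variety $U$ is covered by $r+1$ affine open sets and
$\cP\in{}^pD^{\geq0}(U)$, then $H^i_c(U,\cP)=0$ for $i<-r$.
\end{lemma}

\begin{proof}
$(1)$ is dual to the support condition for the constant sheaf shifted
by $m$. For $(2)$, see $\S2.2$ and $\S4.2$ in \cite{BBD}. The case
$r=0$ of $(3)$ is Artin's vanishing theorem ($\S4.1$ in \cite{BBD},
$\S5.2$ in \cite{Dimca}). The general case follows by the
Mayer--Vietoris sequence.
\end{proof}

\subsection{Lefschetz theorems for fibre products}
Let $W\subset X$ be an irreducible closed subvariety of dimension $m$.
We have no control on its singularities, so we use the coefficients
$\cC=\mathbb D_W[-2m]$. Thus
\begin{equation*}
H^i(W,\cC)=H_{2m-i}(W),
\end{equation*}
and the fundamental class of $W$ is a morphism $\Q_W\rightarrow\cC$.
It is an isomorphism for $W=X$. The next statement is a homological
variant of the results of $\S9$ in \cite{FL}.

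\begin{proposition}\label{prop:Lefschetz}
The restriction map
\begin{equation*}
H^i(W\times X,p_1^*\cC)=\bigoplus_{a+b=i}H^a(W,\cC)\otimes H^b(X)
\longrightarrow H^i(Y_W,p_1^*\cC)
\end{equation*}
is surjective for $i<m-e$. For $i\leq m-e$ its kernel is
$(h_1-h_2)\cdot H^{i-2}(W\times X,p_1^*\cC)$.
\end{proposition}

\begin{proof}
We write $\cC$ also for its pullbacks. Consider
\begin{equation*}
J=\{[x:y]\in\P^{2r+1}\mid x\neq0,\ y\neq0\}\longrightarrow
\P^r\times\P^r .
\end{equation*}
This is the $\C^*$-bundle of $\cO(1,-1)$. The linear space
$\Lambda=\{x=y\}$ lies in $J$ and maps isomorphically onto the
diagonal. Put $B=W\times X$, and let $B^*\rightarrow B$ be the
pullback of $J$. The natural map $g:B^*\rightarrow\P^{2r+1}$ is
quasi-finite, it is finite over $J$, and $g^{-1}(\Lambda)\cong Y_W$.

By Lemma \ref{lem:perverse}, $\cP=Rg_*\cC[m+n+1]$ lies in
${}^pD^{\geq0}$. The complement of $\Lambda$ in $\P^{2r+1}$ is covered
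by $r+1$ affine open sets. Therefore
$H^j(\P^{2r+1},\cP)\rightarrow H^j(\Lambda,\cP)$ is injective for
$j<-r$ and surjective for $j<-r-1$. By proper base change over $J$,
this says that
\begin{equation}\label{eq:join}
\begin{gathered}
H^i(B^*,\cC)\longrightarrow H^i(Y_W,\cC)\\
\mbox{is injective for $i\leq m-e$ and bijective for $i<m-e$.}
\end{gathered}
\end{equation}
Up to here the field of coefficients is arbitrary.

Now take rational coefficients and use the Gysin sequence
\begin{multline*}
H^{i-2}(B,\cC)\xrightarrow{h_1-h_2}H^i(B,\cC)\rightarrow
H^i(B^*,\cC)\\
\rightarrow H^{i-1}(B,\cC)\xrightarrow{h_1-h_2}H^{i+1}(B,\cC).
\end{multline*}
It suffices to show that the last map is injective for $i\leq n$. Let
$z\neq0$ have degree $i-1$, and let $z_{a,b}$ be its nonzero K\"unneth
component with the largest $b$. Since $a\geq0$, we have $b<n$. The
component of $(h_1-h_2)z$ of type $(a,b+2)$ is $-h_2z_{a,b}$, which is
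nonzero by the hard Lefschetz theorem on $X$.
\end{proof}

\begin{proposition}\label{prop:Pic}
Let $f$ be a covering with $n\geq3$. Then $Y$ is connected, and
$\Pic(X\times X)\rightarrow\Pic Y$ is surjective.
\end{proposition}

\begin{proof}
Connectedness is the case $W=X$, $i=0$ of Proposition
\ref{prop:Lefschetz}. Since \eqref{eq:join} holds over every field,
the universal coefficient theorem gives $H^i(B^*,Y;\Z)=0$ for
$i\leq n$. The group $H^1(X\times X,\Z)$ is torsion free, so $h_1-h_2$
is injective on it. By the Gysin sequence,
$H^2(X\times X,\Z)\rightarrow H^2(Y,\Z)$ is surjective.

Next we claim that $H^i(X\times X,\cI_Y)=0$ for $i\leq n$. As
$f\times f$ is flat, the Koszul resolution of the diagonal of
$\P^n\times\P^n$ pulls back to a resolution of $\cI_Y$. Its term in
homological degree $j-1$ is
\begin{equation*}
\mathcal K_j=f^*\Omega^j_{\P^n}(j)\boxtimes H^{-j},\qquad
1\leq j\leq n .
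\end{equation*}
The bundle $\Omega^j_{\P^n}(j)$ has a left resolution of length $n-j$
by sums of negative line bundles. Kodaira vanishing then gives
$H^i(X,f^*\Omega^j_{\P^n}(j))=0$ for $i<j$, and hence
$H^i(X\times X,\mathcal K_j)=0$ for $i<n+j$. This proves the claim.

It follows that $H^i(X\times X,\cO)\rightarrow H^i(Y,\cO)$ is
bijective for $i=1,2$. The assertion now follows from the exponential
sequences and the four lemma.
\end{proof}

\section{Corank and a Barth-Type Theorem}
\noindent Let $W$ be an irreducible component of $\Sigma$, with its
reduced structure, and put $m=\dim W$. By Lemma \ref{lem:basic},
\begin{equation*}
m\geq n-k(k+e).
\end{equation*}
Put $T=T_X|_W$ and $T'=f^*T_{\P^r}|_W$. The map $df:T\rightarrow T'$
has constant rank. So its kernel $K$, image $I$ and cokernel $Q$ are
vector bundles on $W$, of ranks $k$, $n-k$ and $k+e$.

Let $\Gamma\subset Y_W$ be the graph of the inclusion
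$\iota:W\hookrightarrow X$. Pulling back the Thom classes of the
diagonals of $\P^r\times\P^r$ and of $X\times X$, we obtain classes
with supports
\begin{equation*}
\theta\in H^{2r}_{Y_W}(W\times X)\qquad\mbox{and}\qquad
\gamma\in H^{2n}_{\Gamma}(W\times X).
\end{equation*}
The image of $\theta$ in $H^{2r}(W\times X)$ is
$\sum_l h_1^lh_2^{r-l}$. Cup product with $\theta$ defines a map
$H^i(Y_W)\rightarrow H^{i+2r}(W\times X)$.

\begin{lemma}\label{lem:Thom}
There is a class $\delta\in H^{2k}(Y_W)$ such that
\begin{equation*}
\delta\cdot\theta=p_1^*c_{k+e}(Q)\cdot\gamma\qquad\mbox{in }
H^{2k+2r}(W\times X).
\end{equation*}
\end{lemma}

\begin{proof}
We write $\tau_V$ for the Thom class of a complex vector bundle $V$.
Choose continuous complex linear splittings $T=K\oplus I$ and
$T'=I\oplus Q$ in which $df(a,b)=(b,0)$. Choose also Riemannian
metrics on $X$ and $\P^r$. The map $(w,v)\mapsto(w,\exp_wv)$
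identifies a small open disc bundle in $T$ with a neighbourhood $U$ of
$\Gamma$ in $W\times X$. Define
\begin{equation*}
\Phi=(\Phi_I,\Phi_Q):U\rightarrow T',\qquad
\Phi(w,v)=\exp_{f(w)}^{-1}f(\exp_wv).
\end{equation*}
Then $Y_W\cap U$ is the preimage of the zero section, and
\begin{equation*}
\theta|_U=\Phi^*\tau_{T'}=\Phi_I^*\tau_I\cdot\Phi_Q^*\tau_Q,\qquad
\gamma|_U=\tau_T .
\end{equation*}

Let $\pi_K:U\rightarrow K$ be the projection, and put
$\Psi=(\pi_K,\Phi_I):U\rightarrow K\oplus I=T$. We have
$\Psi(w,v)=v+O(|v|^2)$ uniformly on the compact set $W$. After
shrinking $U$, the linear homotopy between $\Psi$ and the identity has
no zero outside $\Gamma$. Hence
\begin{equation*}
\pi_K^*\tau_K\cdot\Phi_I^*\tau_I=\Psi^*\tau_T=\tau_T\qquad\mbox{in }
H^{2n}_\Gamma(U).
\end{equation*}
It also follows that on $Y_W\cap U$, where $\Phi_I=0$, the map $\pi_K$
vanishes only along $\Gamma$. So $\pi_K^*\tau_K$ restricts to a class
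\begin{equation*}
\delta\in H^{2k}_\Gamma(Y_W\cap U)=H^{2k}_\Gamma(Y_W).
\end{equation*}
In $H^*_\Gamma(U)=H^*_\Gamma(W\times X)$ we find
\begin{equation*}
\delta\cdot\theta=\pi_K^*\tau_K\cdot\Phi_I^*\tau_I\cdot
\Phi_Q^*\tau_Q=\tau_T\cdot\Phi_Q^*\tau_Q .
\end{equation*}
As $\tau_T$ is already supported on $\Gamma$, we may forget the
support of the last factor. It then becomes the Euler class
$p_1^*c_{k+e}(Q)$.
\end{proof}

The next proposition needs no assumption on the cohomology of $X$.

\begin{proposition}\label{prop:kill}
Assume that $m>2k+e$. Let $z\in H^{2(n-m+k+e)}(X)$ be the Poincar\'e
dual of $\iota_*(c_{k+e}(Q)\cap[W])$.\\
$(1)$ $\int_Xz\cdot h^{m-k-e}>0$.\\
$(2)$ Let $\beta\in H^i(X)$ satisfy $\int_X b\cdot\beta\cdot h^l=0$
for all $l\geq0$ and all classes $b$ of degree at most $2k$. Then
$z\cdot\beta=0$.
\end{proposition}

\begin{proof}
$(1)$ The bundle $Q\otimes H^{-1}$ is a quotient of
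$f^*T_{\P^r}(-1)|_W$, so it is globally generated. Therefore
\begin{equation*}
\int_Wc_{k+e}(Q)\,h^{m-k-e}=\sum_{j=0}^{k+e}\int_W
c_j(Q\otimes H^{-1})\,h^{m-j}\geq\int_Wh^m>0 .
\end{equation*}
$(2)$ Since $2k<m-e$, Proposition \ref{prop:Lefschetz} shows that the
image of $\delta$ in $H^{2k}(Y_W,p_1^*\cC)$ is the restriction of a
class
\begin{equation*}
\sum_ja_j\otimes b_j\in H_*(W)\otimes H^*(X),\qquad \deg b_j\leq2k .
\end{equation*}
Regard $\theta$ as a morphism $\Q_{Y_W}\rightarrow\Q_{W\times X}[2r]$.
Tensoring it with $p_1^*\cC$, we see that cup product with $\theta$ is
also defined for the coefficients $p_1^*\cC$, compatibly with
$\Q_W\rightarrow\cC$. Thus Lemma \ref{lem:Thom} gives
\begin{equation*}
\Bigl(\sum_ja_j\otimes b_j\Bigr)\cdot\sum_lh_1^lh_2^{r-l}
=\bigl((c_{k+e}(Q)\cap[W])\otimes1\bigr)\cdot\gamma
\end{equation*}
in $H_*(W)\otimes H^*(X)$. Multiply both sides by $p_2^*\beta$ and
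integrate over the second factor. The left side gives zero by the
assumption on $\beta$. On the right we have
$\gamma\cdot p_2^*\beta=\gamma\cdot p_1^*\beta$, and $\gamma$
integrates to $1$. Hence $(c_{k+e}(Q)\cdot\iota^*\beta)\cap[W]=0$.
Applying $\iota_*$ yields $z\cdot\beta=0$.
\end{proof}

\noindent {\bf Proof of Theorem \ref{thm:Barth}.} The map $f^*$ is
injective in degrees $\leq2n$, with image $\Q[h]$. The intersection
form is nondegenerate on $\Q[h]$. So $H^*(X)=\Q[h]\oplus V$, where $V$
is the orthogonal complement. We are given that $V^i=0$ for
$i\leq2k$. Since
\begin{equation*}
m-k-e\geq n-(k+1)(k+e),
\end{equation*}
it is enough to prove that $V^i=0$ for $i\leq m-k-e$. If $m\leq2k+e$,
then $m-k-e\leq k$ and there is nothing to prove. So we assume that
$m>2k+e$.

Every class of degree at most $2k$ lies in $\Q[h]$. Thus Proposition
\ref{prop:kill}.$(2)$ applies to every homogeneous $\beta\in V$, and
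$z\cdot V=0$. In particular $z$ is orthogonal to $V$. Hence
$z=\lambda h^{n-m+k+e}$ for some $\lambda\in\Q$, and $\lambda>0$ by
Proposition \ref{prop:kill}.$(1)$. We conclude that
\begin{equation*}
h^{n-m+k+e}\cdot V=0 .
\end{equation*}
By the hard Lefschetz theorem, multiplication by $h^{n-m+k+e}$ is
injective on $H^i(X)$ for $i\leq m-k-e$. So $V^i=0$ in this range.
\qed\\

\noindent {\bf Proof of Corollary \ref{cor:degree}.} Lemma
\ref{lem:basic}.$(2)$ shows that $\lfloor\log_2d\rfloor\geq k$. For
$(1)$, suppose that $i>2\ell$. Then the hypothesis of Theorem
\ref{thm:Barth} holds, so $i>n-k(k+1)\geq n-\ell(\ell+1)$. For $(2)$,
we have $n+1-d\geq2\ell\geq2k$. So the hypothesis of Theorem
\ref{thm:Barth} follows from Theorem \ref{thm:Laz}.$(i)$. \qed

\section{Coverings of Corank One}
\noindent In this section $f:X\rightarrow\P^n$ is a covering of degree
$d$ and corank one. We use the following notation.
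\begin{enumerate}
\item[$\bullet$] $\cI\subset\cO_Y$ is the ideal sheaf of $\Delta$.
\item[$\bullet$] $X_2\subset Y$ is the subscheme defined by the
annihilator of $\cI$.
\item[$\bullet$] $\deg_Z\mathcal L=\int_Zc_1(\mathcal L)\,
c_1(\cO(1))^{n-1}$, for a line bundle $\mathcal L$ on an integral
scheme $Z$ which is finite and surjective over $\P^n$.
\end{enumerate}
If $\mathcal L$ has a nonzero section, then $\deg_Z\mathcal L\geq0$,
with equality exactly when the section has no zero. Any fibre power of
$X$ over $\P^n$ is finite, flat and generically \'etale over $\P^n$.
Hence it is reduced, and each of its irreducible components maps onto
every factor $X$.

We will check that a morphism $X\rightarrow P$ of projective schemes
over $\P^n$ is a closed embedding by showing that $X\times_PX=\Delta$
as subschemes of $Y$. This suffices, since a proper monomorphism is a
closed embedding.

\subsection{An Equation for the Diagonal}
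Each fibre of $f$ is the spectrum of a product of algebras
$\C[t]/(t^a)$, and such a product is generated by one element. By
Nakayama's lemma, $\P^n$ is covered by affine open sets $V$ such that
\begin{equation}\label{eq:local}
A:=\cO(f^{-1}V)=\cO(V)[u]/(F(u)),\qquad F\mbox{ monic of degree }d .
\end{equation}

\begin{lemma}\label{lem:equation}
$(1)$ $\cI$ is a line bundle on $X_2$, and $X_2$ is the reduced union
of the components of $Y$ other than $\Delta$. Moreover
$\Delta\cap X_2=D$ as schemes.\\
$(2)$ If $n\geq4$, there are a line bundle $\cN$ on $X\times X$ and a
section $s\in H^0(Y,\cN|_Y)$ whose zero scheme is $\Delta$.
\end{lemma}

\begin{proof}
$(1)$ Write $F(v)=(v-u)G(v)$ in $A[v]$. Over $V$, the ring of $Y$ is
$A[v]/((v-u)G)$, and $\cI=(v-u)$. The annihilator of $v-u$ is $(G)$.
So $\cI$ is a line bundle on $X_2$. Also $X_2$ is flat and generically
\'etale of degree $d-1$ over $X$. Finally $\Delta\cap X_2$ is defined
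in $A$ by $G(u)=F'(u)$, which is an equation of $D$.\\
$(2)$ Since $Y$ is reduced, $(1)$ gives
$\cO_Y=\cO_\Delta\times_{\cO_D}\cO_{X_2}$. By Lemma
\ref{lem:basic}.$(4)$, the line bundle $\cI\otimes\cO_D$ extends to a
line bundle on $\Delta\cong X$. Gluing this extension to $\cI$ along
$D$, we obtain a line bundle $\mathcal M$ on $Y$ with
$\mathcal M|_{X_2}\cong\cI$. The composite
\begin{equation*}
\mathcal M\rightarrow\mathcal M|_{X_2}\cong\cI\subset\cO_Y
\end{equation*}
is a section $s$ of $\mathcal M^{-1}$ with zero scheme $\Delta$. By
Proposition \ref{prop:Pic}, $\mathcal M^{-1}$ extends to
$X\times X$.
\end{proof}

\noindent In $\S4.2$ and $\S4.3$ we assume $n\geq4$ and fix such a
pair $(\cN,s)$. For every component $Z\neq\Delta$ of $Y$,
\begin{equation}\label{eq:degree}
\deg_Z\cN\geq0,\quad\mbox{with equality if and only if
$Z\cap\Delta=\emptyset$.}
\end{equation}
Since $D\neq\emptyset$, the inequality is strict for at least one $Z$.

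\subsection{Regular Coverings}\mbox{}\\

\noindent {\bf Proof of Theorem \ref{thm:one}.$(1)$.} As $q=0$, we
have $\cN=L\boxtimes M$ for some $L,M\in\Pic X$. Thus $s$ is a section
of $f_*L\otimes f_*M$, that is, a map of vector bundles
\begin{equation*}
\sigma:(f_*M)^\vee\longrightarrow f_*L
\end{equation*}
on $\P^n$. Outside the branch locus, $\sigma$ is the matrix
$(s(x,y))$, where $x$ and $y$ run through a fibre of $f$.

Put $N=(c_1(L)+c_1(M))\cdot h^{n-1}$. For a component $Z$ of $Y$, the
two projections $Z\rightarrow X$ have the same degree, so $\deg_Z\cN$
is a positive multiple of $N$. Hence $N>0$ by \eqref{eq:degree}.\\

\noindent\underline{\textit{Step 1.}}\quad We show that $\sigma$ has
rank at most two. On the sixth fibre power of $X$, with points
$(x_1,x_2,x_3,y_1,y_2,y_3)$, consider the section
\begin{equation*}
\mu=\det\bigl(s(x_i,y_j)\bigr)_{1\leq i,j\leq3}\qquad\mbox{of}\qquad
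L^{\boxtimes3}\boxtimes M^{\boxtimes3}.
\end{equation*}
It suffices to prove that $\mu$ vanishes on each irreducible component
$Z$. This is clear if two of the $x_i$, or two of the $y_j$, coincide
on $Z$. Otherwise
\begin{equation*}
\varpi=\prod_{i<j}s(x_i,x_j)\,s(y_i,y_j)
\end{equation*}
defines an effective Cartier divisor on $Z$.

We claim that $\varpi$ divides $\mu$. Choose $V$ as in
\eqref{eq:local}, so small that $L$ and $M$ are trivial on $f^{-1}V$.
Expand $s$ in the basis $u(x)^au(y)^b$. By the Cauchy--Binet formula,
$\mu$ is an $\cO(V)$-linear combination of products
$\det(u(x_i)^{a_j})\cdot\det(u(y_i)^{b_j})$. Each of these
determinants is divisible by the corresponding Vandermonde
determinant. Since $s(x,y)$ and $u(x)-u(y)$ generate the same ideal,
the claim follows.

Let $t$ be the common degree of the projections $Z\rightarrow X$. Then
$\mu$ and $\varpi$ are sections of line bundles of degrees $3tN$ and
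$6tN$ on $Z$. So $\mu/\varpi$ is a section of a line bundle of
negative degree, and $\mu|_Z=0$.\\

\noindent\underline{\textit{Step 2.}}\quad We show that $\sigma$ has
rank two at every point. Suppose that the rank is at most one at some
point, and let $R$ be the algebra of the fibre of $f$ there. Then the
kernel of the multiplication $R\otimes R\rightarrow R$ is generated by
an element $a\otimes b$. Therefore
\begin{equation*}
ab=0\qquad\mbox{and}\qquad\dim(aR)\cdot\dim(bR)=d^2-d .
\end{equation*}
So $a$ and $b$ are nonzero, and neither is a unit. This gives
$d^2-d\leq(d-1)^2$, which is impossible for $d\geq2$.\\

\noindent\underline{\textit{Step 3.}}\quad By the first two steps, the
image $\cE\subset f_*L$ of $\sigma$ is a subbundle of rank two. In a
local frame $a_1,a_2$ of $\cE$ we can write
\begin{equation*}
s(x,y)=a_1(x)b_1(y)+a_2(x)b_2(y).
\end{equation*}
If $a_1$ and $a_2$ had a common zero $x$, then $s$ would vanish on the
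fibre of $p_1:Y\rightarrow X$ over $x$. But this fibre has length
$d\geq2$ and meets $\Delta$ in a reduced point. So
$f^*\cE\rightarrow L$ is surjective, and it defines a morphism
$X\rightarrow\P(\cE)$ over $\P^n$. For the same reason, $b_1$ and
$b_2$ have no common zero.

Restricting $s$ to $\Delta$ gives $a_1b_1+a_2b_2=0$. Hence $(b_1,b_2)$
is locally a unit times $(a_2,-a_1)$. Thus $\cI$ is generated by
$a_1(x)a_2(y)-a_2(x)a_1(y)$, which is the equation of
$X\times_{\P(\cE)}X$ in $Y$. So $X\rightarrow\P(\cE)$ is a closed
embedding. \qed

\subsection{Irregular Coverings}
Now let $q>0$. In this subsection $H^i$ stands for $H^i(X,\C)$. We
write a class $\nu\in H^2(X\times X,\C)$ as
\begin{equation*}
\nu=\xi\otimes1+1\otimes\eta+P(\nu),\qquad
P(\nu)=\sum_ja_j\otimes b_j\in H^1\otimes H^1,
\end{equation*}
where $\{b_j\}$ is a basis of $H^1$. We call $\nu$ a \emph{diagonal
class} if
\begin{equation*}
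\nu\cdot(\alpha\otimes1-1\otimes\alpha)\ \mbox{ restricts to zero on
$Y$ for every }\alpha\in H^1 .
\end{equation*}
The diagonal classes form a vector space, and $c_1(\cN)$ is one of
them. Indeed, $c_1(\cN)$ vanishes on $Y\setminus\Delta$, the class
$\alpha\otimes1-1\otimes\alpha$ vanishes on a neighbourhood of
$\Delta$, and these two open sets cover $Y$.

\begin{lemma}\label{lem:diagonal}
Let $\nu$ be a diagonal class.\\
$(1)$ $a_j\alpha\in\C\xi+\C h$ for all $j$ and all $\alpha\in H^1$.\\
$(2)$ If the tensor $P(\nu)$ is degenerate, then $P(\nu)=0$ and
$\nu|_Y=0$.
\end{lemma}

\begin{proof}
Let $\alpha\in H^1$. By Proposition \ref{prop:Lefschetz} with $W=X$
and $i=3$, there are $\alpha',\alpha''\in H^1$ such that
\begin{equation*}
\nu\cdot(\alpha\otimes1-1\otimes\alpha)
=(h_1-h_2)\cdot(\alpha'\otimes1+1\otimes\alpha'').
\end{equation*}
The K\"unneth components of types $(3,0)$, $(2,1)$ and $(1,2)$ are
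\begin{align}
\xi\alpha&=h\alpha',\label{eq:30}\\
-\xi\otimes\alpha-\sum_ja_j\alpha\otimes b_j&=h\otimes\alpha'',
\label{eq:21}\\
\alpha\otimes\eta-\sum_ja_j\otimes b_j\alpha&=-\alpha'\otimes h .
\label{eq:12}
\end{align}
Comparing the coefficients of $b_j$ in \eqref{eq:21} gives $(1)$.

For $(2)$, choose the basis $\{b_j\}$ so that $a_1=0$. Take
$\alpha=b_1$ in \eqref{eq:21}. The coefficient of $b_1$ shows that
$\xi=yh$ for some $y\in\C$. By $(1)$, every product $a_j\alpha$ is now
a multiple of $h$. Since $(a_j\alpha)^2=0$ and $h^2\neq0$, all these
products vanish. The pairing $(a,\alpha)\mapsto\int_Xa\alpha h^{n-1}$
on $H^1$ is nondegenerate, so $P(\nu)=0$. Then \eqref{eq:30} gives
$\alpha'=y\alpha$, and \eqref{eq:12} gives $\eta=-yh$. Thus
$\nu=y(h_1-h_2)$, which vanishes on $Y$.
\end{proof}

\noindent {\bf Proof of Theorem \ref{thm:one}.$(2)$.} Put
$\nu=c_1(\cN)$. By \eqref{eq:degree}, $\nu|_Y\neq0$.\\

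\noindent\underline{\textit{Step 1.}}\quad We construct the curve $C$.
By Lemma \ref{lem:diagonal}.$(2)$, the $a_j$ form a basis of $H^1$.
The class $\xi$ has type $(1,1)$, being the Chern class of the
restriction of $\cN$ to a slice. So by Lemma
\ref{lem:diagonal}.$(1)$, every product of two classes in $H^1$ has
type $(1,1)$. In particular, the wedge product of any two holomorphic
$1$-forms on $X$ is zero. Hence the image of the Albanese map is a
curve. Let
\begin{equation*}
X\xrightarrow{\ \pi\ }C\longrightarrow\Alb(X)
\end{equation*}
be the Stein factorization. The composite induces an isomorphism on
$H^1(-,\Z)$, and $\pi^*$ is injective. Therefore
$\pi^*:H^1(C,\Z)\rightarrow H^1(X,\Z)$ is bijective, and $C$ has genus
$q$.\\

\noindent\underline{\textit{Step 2.}}\quad Let $\cN_C$ be the pullback
of $\cO_{C\times C}(\Delta_C)$ to $X\times X$, and put
$\nu_C=c_1(\cN_C)$. We show that $\nu|_Y=\nu_C|_Y$.

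The class $\nu_C$ is a diagonal class, because the required products
already vanish on $C\times C$. By Poincar\'e duality on $C$, the
tensor $P(\nu_C)$ is unimodular with respect to $H^1(X,\Z)$. Choose
$c\in\C$ such that $P(\nu)-cP(\nu_C)$ is degenerate. By Lemma
\ref{lem:diagonal}.$(2)$,
\begin{equation*}
P(\nu)=cP(\nu_C)\qquad\mbox{and}\qquad\nu|_Y=c\,\nu_C|_Y .
\end{equation*}
The first equality shows that $c\in\Z$, and the second that $c\neq0$.

Let $s_C$ be the canonical section of $\cN_C|_Y$. Its zero scheme is
$X\times_{C\times\P^n}X$, which contains $\Delta$. So $s_C$ is a
section of $\cI\otimes\cN_C$. Multiplication by $s$ identifies
$\cN^{-1}|_{X_2}$ with $\cI$, and thus
\begin{equation*}
s_C=\varepsilon s\qquad\mbox{for some}\quad
\varepsilon\in H^0(X_2,\cN_C\otimes\cN^{-1}).
\end{equation*}
If $s_C$ vanishes on a component $Z$ of $Y$, then $\cN_C|_Z$ is the
pullback of $T_C$. Since $q\geq1$, we get
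\begin{equation}\label{eq:negative}
s_C|_Z=0\quad\Longrightarrow\quad\deg_Z\cN_C\leq0 .
\end{equation}
On the other hand, $Y$ has class $\sum_lh_1^lh_2^{n-l}$ in
$X\times X$. Writing $\varphi$ for the class of a fibre of $\pi$, we
find
\begin{equation*}
\sum_Z\deg_Z\cN_C=\int_{X\times X}\nu_C\cdot
(h_1^{n-1}h_2^n+h_1^nh_2^{n-1})=2d\int_X\varphi\cdot h^{n-1}>0 .
\end{equation*}
Choose $Z$ with $\deg_Z\cN_C>0$. By \eqref{eq:negative}, $Z\neq\Delta$
and $\varepsilon|_Z\neq0$. Therefore
\begin{equation*}
0\leq\deg_Z\cN=c\deg_Z\cN_C\leq\deg_Z\cN_C ,
\end{equation*}
and so $c=1$.\\

\noindent\underline{\textit{Step 3.}}\quad By Step 2, the line bundle
$\cN_C\otimes\cN^{-1}$ has degree zero on every component of $X_2$. So
on each component, $\varepsilon$ vanishes either identically or
nowhere. Its zero set $X_2'$ is therefore a union of components of
$X_2$, disjoint from the remaining ones. For a component $Z$ of $X_2'$
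we have
\begin{equation*}
\deg_Z\cN=\deg_Z\cN_C\leq0
\end{equation*}
by \eqref{eq:negative}, so $Z\cap\Delta=\emptyset$ by
\eqref{eq:degree}. Thus $X_2'$ is open and closed in $Y$ and misses
$\Delta$. Since $Y$ is connected, $X_2'$ is empty. Hence $s_C$ has
zero scheme $\Delta$, and $(\pi,f):X\rightarrow C\times\P^n$ is a
closed embedding. \qed

\subsection{Coverings of Picard Number One}

\begin{lemma}\label{lem:rankone}
Assume that $n\geq2$, that $X$ has Picard number one, and that $f$
factors through a closed embedding $X\hookrightarrow\P(\cE)$ with
$\cE$ of rank two. Then the conclusion of Corollary
\ref{cor:linebundle} holds.
\end{lemma}

\begin{proof}
The embedding corresponds to an exact sequence
\begin{equation*}
0\rightarrow L'\rightarrow f^*\cE\rightarrow L\rightarrow0
\end{equation*}
with $L,L'\in\Pic X$. On $Y$, the induced map
$p_1^*L'\rightarrow p_2^*L$ has zero scheme $\Delta$. Restrict it to a
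component of $X_2$ which meets $\Delta$. We obtain
$(c_1(L)-c_1(L'))\cdot h^{n-1}>0$, so $L\otimes L'^{-1}$ is ample. By
Kodaira vanishing the sequence splits, and we regard $L$ as a
subbundle of $f^*\cE$.

The resulting map $p_1^*L\rightarrow p_2^*L'$ is zero on each
component of $Y$ for reasons of degree. So $p_1^*L=p_2^*L$ inside the
pullback of $\cE$ to $Y$. By faithfully flat descent, $L$ is the
pullback of a line subbundle $\cO(a)\subset\cE$. As line bundles on
$\P^n$ have no $H^1$, we get $\cE\cong\cO(a)\oplus\cO(b)$, and
$w=a-b>0$. Now $X$ lies in the open set of $\P(\cE)$ where $\cO(a)$
generates the tautological quotient. This open set is the total space
of $\cO(w)$. The equation of $X$ is the characteristic polynomial of
the fibre coordinate $u$ acting on $f_*\cO_X$.
\end{proof}

\noindent {\bf Proof of Corollary \ref{cor:linebundle}.} If
$d\leq n-1$, then $b_2(X)=1$ by Theorem \ref{thm:Laz}.$(i)$. Since $X$
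has Picard number one, every morphism from $X$ to a curve is constant.
As $d\geq2$, this excludes case $(2)$ of Theorem \ref{thm:one}. So
Lemma \ref{lem:rankone} applies. \qed

\section{Optimality of the Hypotheses}
\noindent We first show that the hypotheses of Theorem \ref{thm:Barth}
and of the two corollaries are needed.\\

\noindent {\bf Example 5.1.} Multiplication of binary forms defines a
covering
\begin{equation*}
f:X=\P^1\times\P^{n-1}\longrightarrow\P^n
\end{equation*}
of degree $d=n$. It embeds in $\P^1\times\P^n$, so its corank is one.
We have $b_1(X)=0$ and $b_2(X)=2$. For $n\geq4$ this has the following
consequences.
\begin{enumerate}
\item[$(1)$] In the hypothesis of Theorem \ref{thm:Barth}, $2k$ cannot
be replaced by $2k-1$.
\item[$(2)$] In Corollary \ref{cor:degree}.$(2)$, the condition
$n\geq d+2\ell-1$ is sharp for $\ell=1$. For
$\ell=\lfloor\log_2d\rfloor$, the conclusion fails when $n=d$ is
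large. So the condition is optimal up to an additive term
$O(\log d)$.
\item[$(3)$] In Corollary \ref{cor:linebundle}, the condition
$d\leq n-1$ cannot be weakened to $d\leq n$. Indeed, the conclusion
would make $K_X=\cO(-2,-n)$ a multiple of $H=\cO(1,1)$. \qed\\
\end{enumerate}

\noindent {\bf Example 5.2.} Every curve $C$ of positive genus occurs
in Theorem \ref{thm:one}.$(2)$. Take a base point free linear system
$\P^n$ of divisors of degree $d$ on $C$, and let
$X\subset C\times\P^n$ be the universal divisor. It is a
$\P^{n-1}$-bundle over $C$, and $X\rightarrow\P^n$ is a covering of
degree $d$ and corank one. \qed\\

Finally we show that the bound on the dimension is sharp.

\begin{proposition}
Theorem \ref{thm:one} and the first assertion of Corollary
\ref{cor:linebundle} fail for $n=3$.
\end{proposition}

\begin{proof}
Let $X\cong\P^3$ be the quadratic Veronese threefold in $\P^9$, and
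let $f:X\rightarrow\P^3$ be the projection from a general $\P^5$. It
is a covering of degree $8$. For a fixed point $x\in X$, the centres
which meet the embedded tangent space at $x$ in at least a line have
codimension four in the Grassmannian. Since $\dim X=3$, the general
projection has corank one.

Here $q=0$ and the Picard number is one. So if either statement held
for $f$, then by Lemma \ref{lem:rankone} the variety $X$ would be a
divisor of degree $8$ in the total space of some $\cO(w)$. Its
ramification divisor would then lie in $|7wH|$. But $K_X=-2H$, so
$D\in|2H|$. This is a contradiction.
\end{proof}

\begin{thebibliography}{00}

\bibitem{Barth} W. Barth,
{\em Transplanting cohomology classes in complex-projective space},
Amer. J. Math. 92 (1970), 951--967.

\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne,
{\em Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{CE} G. Casnati and T. Ekedahl,
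{\em Covers of algebraic varieties I. A general structure theorem,
covers of degree 3, 4 and Enriques surfaces}, J. Algebraic Geom. 5
(1996), 439--460.

\bibitem{Debarre} O. Debarre,
{\em On coverings of simple abelian varieties}, Bull. Soc. Math.
France 134 (2006), 253--260.

\bibitem{Dimca} A. Dimca,
{\em Sheaves in Topology}, Universitext, Springer-Verlag (2004).

\bibitem{Ein} L. Ein,
{\em The ramification divisors for branched coverings of $\P^n_k$},
Math. Ann. 261 (1982), 483--485.

\bibitem{Fujita} T. Fujita,
{\em Triple covers by smooth manifolds}, J. Fac. Sci. Univ. Tokyo
Sect. IA Math. 35 (1988), 169--175.

\bibitem{FH} W. Fulton and J. Hansen,
{\em A connectedness theorem for projective varieties, with
applications to intersections and singularities of mappings}, Ann. of
Math. 110 (1979), 159--166.

\bibitem{FL} W. Fulton and R. Lazarsfeld,
{\em Connectivity and its applications in algebraic geometry}, Lecture
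Notes in Math. 862, Springer-Verlag (1981), 26--92.

\bibitem{GL} T. Gaffney and R. Lazarsfeld,
{\em On the ramification of branched coverings of $\P^n$}, Invent.
Math. 59 (1980), 53--58.

\bibitem{Hart} R. Hartshorne,
{\em Varieties of small codimension in projective space}, Bull. Amer.
Math. Soc. 80 (1974), 1017--1032.

\bibitem{Laz} R. Lazarsfeld,
{\em A Barth-type theorem for branched coverings of projective space},
Math. Ann. 249 (1980), 153--162.

\bibitem{Manivel} L. Manivel,
{\em Vanishing theorems for ample vector bundles}, Invent. Math. 127
(1997), 401--416.

\bibitem{Miranda} R. Miranda,
{\em Triple covers in algebraic geometry}, Amer. J. Math. 107 (1985),
1123--1158.

\bibitem{PS} T. Peternell and A. J. Sommese,
{\em Ample vector bundles and branched coverings}, math.AG/9907081;
part II, math.AG/0211220.

\bibitem{Small}
{\em On projective varieties of degree less than their dimension},
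preprint (2026), arXiv:2612.15357.

\end{thebibliography}
\end{document}
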